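\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dlog}{\operatorname{dlog}}
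\newcommand{\an}{\mathrm{an}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\lau}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Modular curves of arbitrary infinite level as adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for every closed subgroup $H\subseteq\GL_2(\Z_p)$, the modular curve of level $H$ exists as a stably uniform adic space, and that it is the quotient of Scholze's perfectoid modular curve by $H$. This includes the levels $\Gamma_0(p^\infty)$ and $\Gamma_1(p^\infty)$, at which the curve is not perfectoid and has so far been treated as a diamond. We also prove an Ax--Sen--Tate theorem for functions on these curves, with a constant that is uniform in the tower. The main step is a $q$-expansion principle for the integral structure that pro-\'etale cohomology defines on differentials.
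\end{abstract}
\maketitle

\section{Introduction}

\subsection{Modular curves between finite and full level}
Fix a prime $p$ and an integer $N\geq 3$ not divisible by $p$. Set $G=\GL_2(\Z_p)$ and $C=\mathbb C_p$, with $|p|=1/p$. We denote by $\X$ the compactified modular curve of level $\Gamma(N)$, regarded as an adic space over $C$, and by $\X_K\to\X$ the finite cover attached to an open subgroup $K\subseteq G$. Every closed subgroup $H\subseteq G$ then gives a tower $(\X_K)_{K\supseteq H}$. For $H=1$, Scholze \cite{torsion} proved that this tower has a perfectoid tilde-limit $\X_{\Gamma(p^\infty)}$.

The purpose of this article is to decide whether the limit exists as an adic space for the other subgroups $H$. The most important ones are
\[\Gamma_0(p^\infty)=\{\smat{\ast}{\ast}{0}{\ast}\},\qquad \Gamma_1(p^\infty)=\{\smat{1}{\ast}{0}{\ast}\}.\]
Over an affinoid $V\subseteq\X$ with preimages $V_K\subseteq \X_K$, the natural candidate for the ring of functions on the limit is the completion of $\varinjlim_K\O(V_K)$ for the supremum norm. This algebra is uniform, but uniform algebras need not be sheafy \cite{BV,Mihara}. One usually gets around this by proving that the algebra is perfectoid. For the two groups above this is false along the canonical ordinary locus, and the limit is formed in diamonds instead, see for example \cite{CGH}. We show that it is nevertheless an adic space.

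\begin{Theorem}\label{t:main}
Let $H\subseteq\GL_2(\Z_p)$ be any closed subgroup.
\begin{enumerate}
\item There is an adic space $\X_H$, covered by two stably uniform affinoids, such that
\[\X_H\sim\varprojlim_{K\supseteq H}\X_K\]
in the sense of \cite[Def.~2.4.1]{SW}. For every stably uniform affinoid $S$ over $C$ we have $\X_H(S)=\varprojlim\X_K(S)$. In particular, $\X_H$ represents the diamond $\varprojlim\X_K^\diamondsuit$.
\item The map $\pi\colon\X_{\Gamma(p^\infty)}\to\X_H$ is a quotient by $H$, that is,
\[|\X_H|=|\X_{\Gamma(p^\infty)}|/H,\qquad \O_{\X_H}=(\pi_\ast\O_{\X_{\Gamma(p^\infty)}})^H.\]
\end{enumerate}
\end{Theorem}

The two affinoids are the preimages of the ordinary locus $\X(0)$, including the cusps, and of an affinoid $\U\subseteq\X$ obtained by removing finitely many ordinary residue discs.

\begin{Remark}
The earlier existence results known to us all concern loci on which the limit is perfectoid. Scholze \cite[\S III.2]{torsion} treats the anticanonical locus at the levels $\Gamma_0(p^\infty)$ and $\Gamma_1(p^\infty)$, and Heuer \cite{Heuer} describes its cusps. Ludwig \cite{Ludwig} extends perfectoidness to the complement of the canonical locus, in order to form the quotient of the Lubin--Tate tower by a Borel subgroup, and this is generalised in \cite{CGH}. At full level there is also an approach through integral models \cite{Lurie,RC}. Thm.~\ref{t:main} covers the remaining points, in particular those at which the canonical locus meets the supersingular annuli. It also needs no relation between $H$ and a Borel subgroup.
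\end{Remark}

\subsection{An Ax--Sen--Tate theorem}
Part (2) of the theorem says that an $H$-invariant function is locally a limit of functions of finite level containing $H$. For open $H$, this follows from descent, see \cite[Lemma~2.26]{CHJ}. For closed $H$ it is an analogue of the theorem of Ax--Sen--Tate, and we prove it in the quantitative form that Ax \cite{Ax} obtained for fields. Throughout, we set
\[K_n=H\cdot\Gamma(p^n),\qquad \text{where }\Gamma(p^n)=\ker(G\to\GL_2(\Z/p^n\Z)).\]

\begin{Theorem}\label{t:AST}
Let $V$ be $\X(0)$ or $\U$, and let $W\subseteq V_{K_{n_0}}$ be a rational subset. There is a constant $c$ such that for all $n\geq n_0$ and all $f\in\O(W_{\Gamma(p^\infty)})$,
\[\inf_{f_n\in\O(W_{K_n})}\|f-f_n\|\leq c\cdot\sup_{g\in K_n}\|gf-f\|.\]
\end{Theorem}

Neither theorem is formal. There are pro-\'etale towers in which the functions of finite level are not dense in the functions on the limit diamond \cite[Rem.~5.5]{BCH}. Even for modular curves, the choice of affinoids matters. Let $\X(\epsilon)$ be the locus where the Hasse invariant satisfies $|\Ha|\geq|p|^\epsilon$.

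\begin{Proposition}\label{p:example}
For any rational $0<\epsilon<1$, the completion of $\varinjlim_n\O(\X(\epsilon)_{\Gamma_0(p^n)})$ for the supremum norm is uniform, but not stably uniform.
\end{Proposition}

\subsection{A $q$-expansion principle for Hodge--Tate classes}
We deduce both theorems from the existence of linear retractions
\[\O(V_{\Gamma(p^m)})\to\O(V_{K_n}),\qquad m\geq n,\]
whose norms are bounded independently of $m$ and $n$. Over $\X(0)$ these come from flatness of integral models. Over the supersingular points, the normalised models over $\O_C$ are singular, and we use differentials instead.

For a smooth affinoid curve $Y$, the Hodge--Tate isomorphism identifies $\Omega^1(Y)$ with the pro-\'etale cohomology group $H^1(Y,\hO)$. Let
\[\Lambda(Y)\subseteq\Omega^1(Y)\]
be the image of $H^1(Y,\hO^+)$. Since $1$ is the top cohomological degree, traces along finite \'etale covers are almost surjective on $\Lambda$. This produces bounded retractions whenever $\Lambda(Y)$ is close to being free over $\O^+(Y)$. We show that this holds for $Y=\U_{K_n}$, uniformly in $n$, by comparing explicit cocycles with the widths of the cusps. The comparison gives:

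\begin{Proposition}[$q$-expansion principle]\label{p:q-exp}
There is $c\geq0$ such that for all $n\geq 1$ and all $\eta\in\Omega^1(\U_{K_n})$, the following hold.
\begin{enumerate}
\item If $\eta\in\Lambda(\U_{K_n})$, then $p\eta$ has integral $q$-expansion at every cusp.
\item If $\eta$ has integral $q$-expansion at every cusp, then $p^c\eta\in\Lambda(\U_{K_n})$.
\end{enumerate}
\end{Proposition}

Here the expansion at a cusp of width $w$ is taken with respect to $\dlog q^{1/w}$.

We treat retractions in \S\ref{s:towers} and the lattices $\Lambda(Y)$ in \S\ref{s:HT}, both for general affinoid curves. The ordinary locus and the cusps are discussed in \S\ref{s:ordinary}. The main computation is in \S\ref{s:supersingular}, and we pass to the limit in \S\ref{s:limit}.

\section{Stably uniform limits of affinoid curves}\label{s:towers}

\subsection{Towers and their rational subsets}
For a smooth affinoid curve $Y$ over $C$, not necessarily connected, we equip $\O(Y)$ with the supremum norm $\|\cdot\|$. Its unit ball is $\O^+(Y)$.

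By a \emph{tower} $Y_\bullet$ we mean a sequence $Y_1\leftarrow Y_2\leftarrow\cdots$ of smooth affinoid curves with finite surjective transition maps. Its \emph{completed algebra} is the completion $A_\infty$ of $\varinjlim\O(Y_n)$, and we set $Y_\infty=\Spa(A_\infty,A_\infty^\circ)$. Completion changes neither the adic spectrum nor its rational subsets \cite[Prop.~3.9]{Huber}. Hence $|Y_\infty|=\varprojlim|Y_n|$, and every rational subset of $Y_\infty$ is the preimage $W_\infty$ of a rational subset
\[W=Y_{n_0}\big(\tfrac{f_1,\dots,f_r}{f_0}\big)\]
for some $n_0$. For $n\geq n_0$, let $W_n\subseteq Y_n$ be the preimage of $W$, and let $S_n\subseteq\O(W_n)$ be the closure of the image of $\O^+(Y_n)[f_1/f_0,\dots,f_r/f_0]$. This is a ring of definition of $\O(W_n)$.

\begin{Lemma}\label{l:uniform}
The ring $\O(W_\infty)$ is uniform if and only if there is $a\geq0$ such that $p^a\O^+(W_n)\subseteq\bigcup_mS_m$ for all $n\geq n_0$. In this case, it is the completed algebra of the tower $W_\bullet$.
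\end{Lemma}
\begin{proof}
Let $R=\varinjlim\O(W_n)$, considered as a Tate ring with ring of definition $S=\bigcup_mS_m$. By the construction of rational localisations, $\O(W_\infty)$ is the completion of $R$. It is thus uniform if and only if $R$ is. Elements of $\O^+(W_n)$ are power-bounded in $\O(W_n)$, hence in $R$. Conversely, $S$ lies in the unit ball of the supremum norm, which is power-multiplicative, so the same is true for $R^\circ$. Thus $R^\circ=\bigcup_n\O^+(W_n)$, and both statements follow.
\end{proof}

\begin{Definition}
The tower $Y_\bullet$ is \emph{stable} if for every $W$ as above there is $a\geq0$ such that $p^a\O^+(W_n)\subseteq S_n$ for all $n\geq n_0$.
\end{Definition}

By the lemma, the completed algebra of a stable tower is stably uniform. In this case $Y_\infty$ is an adic space by \cite[Thm.~7]{BV}, and $Y_\infty\sim\varprojlim Y_n$.

\subsection{Bounded retractions}
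A \emph{retraction} for a finite surjective map $Y'\to Y$ is an $\O(Y)$-linear map $\sigma\colon\O(Y')\to\O(Y)$ with $\sigma(1)=1$. We write $\|\sigma\|$ for its operator norm.

\begin{Definition}
A levelwise finite surjective map of towers $Y'_\bullet\to Y_\bullet$ is \emph{boundedly split} if there is an integer $c\geq 0$ such that for all $m\geq n$, the map $Y'_m\to Y_n$ has a retraction of norm at most $p^c$.
\end{Definition}

We do not ask for any compatibility between these retractions. The following is a variant of the argument of Hansen--Kedlaya \cite{HK} that sousperfectoid rings are stably uniform, see also \cite[\S6.3]{Berkeley}.

\begin{Proposition}\label{p:descent}
Let $Y'_\bullet\to Y_\bullet$ be boundedly split.
\begin{enumerate}
\item If the completed algebra of $Y'_\bullet$ is stably uniform, then $Y_\bullet$ is stable.
\item If $Y'_\bullet$ is stable, then for every rational subset $W\subseteq Y_{n_0}$, the map between the towers of preimages $W'_\bullet\to W_\bullet$ is boundedly split.
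\end{enumerate}
\end{Proposition}
\begin{proof}
Fix $W$, and define $S'_m\subseteq\O(W'_m)$ using the same functions $f_i$ as for $S_n$. Let $m\geq n\geq n_0$ and let $\sigma$ be a retraction for $Y'_m\to Y_n$ of norm at most $p^c$. Since $\O(W'_m)=\O(Y'_m)\otimes_{\O(Y_n)}\O(W_n)$, it extends to a continuous retraction $\sigma_W$ for $W'_m\to W_n$. This commutes with multiplication by $f_i/f_0$, so
\[\sigma_W(S'_m)\subseteq p^{-c}S_n.\]
In (1), let $a$ be the constant of Lemma~\ref{l:uniform} for $W'_\bullet$. For $f\in\O^+(W_n)$, choose $m\geq n$ with $p^af\in S'_m$. Then $p^{a+c}f=p^c\sigma_W(p^af)\in S_n$. In (2), we have $p^a\O^+(W'_m)\subseteq S'_m$ for some $a$ and all $m$, and therefore $\|\sigma_W\|\leq p^{a+c}$.
\end{proof}

Retractions also allow us to approximate functions that are nearly invariant. Recall Ax's theorem \cite[Prop.~1]{Ax}: if $L$ is a complete valued extension of $\Q_p$ and $f\in\overline L$, there is $a\in L$ with
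\begin{equation}\label{eq:Ax}
|f-a|\leq p^2\max_{\gamma\in\operatorname{Gal}(\overline L/L)}|\gamma f-f|.
\end{equation}

\begin{Lemma}\label{l:AST}
Let $\Delta$ be a finite group acting on a smooth affinoid curve $Y'$ with quotient $Y$, and let $\sigma$ be a retraction for $Y'\to Y$. Then for all $f\in\O(Y')$,
\[\|f-\sigma(f)\|\leq p^2\|\sigma\|\max_{\gamma\in\Delta}\|\gamma f-f\|.\]
\end{Lemma}
\begin{proof}
Let $\delta$ be the maximum on the right. We may assume $\delta>0$. The Shilov boundary of $Y$ is finite, and its preimage is the Shilov boundary of $Y'$. It thus suffices to fix a Shilov point $y\in Y$ and to bound $|f-\sigma(f)|$ at the points $y'$ over $y$.

Apply \eqref{eq:Ax} to the completed residue field of $y$ and the value of $f$ at one point $y'$. By density, we can take $a=a_1/a_2$ with $a_i\in\O(Y)$ and $a_2(y)\neq0$. As $\Delta$ permutes the points over $y$ transitively, we get $|f-a|\leq p^2\delta$ at all of them. Choose $h\in\O^+(Y)$ with $|h(y)|=1$ and $|h|<1$ at the other Shilov points. For large $k$ we then have
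\[\|h^k(a_2f-a_1)\|\leq p^2\delta|a_2(y)|.\]
Applying $\sigma$ and evaluating at $y$ gives $|\sigma(f)-a|\leq p^2\delta\|\sigma\|$ at $y$. Since $\|\sigma\|\geq1$, the lemma follows.
\end{proof}

\section{Integral Hodge--Tate classes on affinoid curves}\label{s:HT}

\subsection{Recollections on pro-\'etale cohomology}
We use the pro-\'etale site and its completed structure sheaves $\hO^+\subseteq\hO$ from \cite{pHT}. Cohomology is taken on this site unless we indicate otherwise. We fix an isomorphism $\Z_p(1)\cong\Z_p$. For a smooth affinoid curve $Y$, there is then by \cite[Prop.~3.23]{survey} a functorial $\O(Y)$-linear isomorphism
\[H^1(Y,\hO)=\Omega^1(Y).\]

\begin{Definition}
Let $\Lambda(Y)\subseteq\Omega^1(Y)$ be the image of $H^1(Y,\hO^+)$. This is an $\O^+(Y)$-module with $\Lambda(Y)[\frac1p]=\Omega^1(Y)$, and it is preserved by pullback.
\end{Definition}

We call $Y$ \emph{toric} if it has a pro-\'etale $\Z_p$-torsor $\widetilde Y\to Y$ that is affinoid perfectoid in the sense of \cite[Def.~4.3]{pHT}. By almost purity, this property passes to finite \'etale covers \cite[Lemma~4.5]{pHT}. As $\hO^+$ is almost acyclic on $\widetilde Y$ \cite[Lemma~4.10]{pHT}, the Cartan--Leray sequence gives an almost isomorphism
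\begin{equation}\label{eq:CL}
\hO^+(\widetilde Y)/(\gamma-1)\to H^1(Y,\hO^+),
\end{equation}
where $\gamma$ is a topological generator of $\Z_p$.

An affine formal scheme $\Spf(R)$ is \emph{small} if it is \'etale over $\Spf(\O_C\langle T^{\pm1}\rangle)$. Its generic fibre is toric, as one sees by adjoining all $p$-power roots of $T$.

\begin{Lemma}\label{l:smooth}
If $Y$ is the generic fibre of a small formal scheme $\Spf(R)$, then $p\Lambda(Y)\subseteq R\dlog T$.
\end{Lemma}
\begin{proof}
The ring $\hO^+(\widetilde Y)$ is the completed direct sum of the modules $RT^i$ for $i\in\Z[\frac1p]\cap[0,1)$. The summands with $i\neq0$ contribute a module killed by $p$ to the left hand side of \eqref{eq:CL}. The class of $1$ corresponds to $\pm\dlog T$ by \cite[Lemma~3.24]{survey}.
\end{proof}

\subsection{Traces and retractions}
For a finite \'etale map $Y'\to Y$ we have $\Omega^1(Y')=\O(Y')\otimes_{\O(Y)}\Omega^1(Y)$, so the trace on functions induces a map $\tr\colon\Omega^1(Y')\to\Omega^1(Y)$.

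\begin{Lemma}\label{l:trace}
If $Y$ is toric and $Y'\to Y$ is finite \'etale and surjective, then
\[p\Lambda(Y)\subseteq\tr(\Lambda(Y'))\subseteq p^{-1}\Lambda(Y).\]
\end{Lemma}
\begin{proof}
Let $\widetilde Y'=\widetilde Y\times_YY'$, so that $\hO(\widetilde Y')=\O(Y')\otimes_{\O(Y)}\hO(\widetilde Y)$. The trace $\hO^+(\widetilde Y')\to\hO^+(\widetilde Y)$ commutes with $\gamma$, and it is almost surjective by almost purity. It therefore remains almost surjective modulo $\gamma-1$. After inverting $p$, the latter map is $\tr$. Now apply \eqref{eq:CL} to $Y$ and $Y'$.
\end{proof}

\begin{Proposition}\label{p:retraction}
Let $Y$ be toric and let $s$ be a basis of the $\O(Y)$-module $\Omega^1(Y)$ such that
\[s\in\Lambda(Y)\subseteq p^{-c}\O^+(Y)s.\]
Then every finite \'etale surjection $Y'\to Y$ has a retraction of norm at most $p^{c+2}$.
\end{Proposition}
\begin{proof}
Choose $s'\in\Lambda(Y')$ with $\tr(s')=ps$, and define $\sigma(f)=\tr(fs')/(ps)$. This is a retraction. If $f\in\O^+(Y')$, then $fs'\in\Lambda(Y')$, and so $\tr(fs')\in p^{-c-1}\O^+(Y)s$.
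\end{proof}

\subsection{Checking integrality locally}
Let $\mathcal Q=\hO/\hO^+$. By \cite[Lemma~4.2]{pHT}, this is the pullback of the sheaf $\O/\O^+$ on the \'etale site. On a smooth rigid space, a function lies in $\O^+$ as soon as it is bounded by $1$ on classical points. It follows that a section of $\hO$ on a pro-finite-\'etale cover of $Y$ lies in $\hO^+$ as soon as it is bounded by $1$ on $C$-points. We will use this without further mention.

\begin{Lemma}\label{l:Ax-sheaf}
For any $s\in\mathcal Q(Y)$, the section $p^3s$ lifts to a section of $\O$ locally in the analytic topology of $Y$.
\end{Lemma}
\begin{proof}
Let $y\in Y$ have completed residue field $(L,L^+)$, and choose a valuation ring $\overline L^+\subseteq\overline L$ over $L^+$. This defines a geometric point $\overline y$. The stalk of $\O/\O^+$ is $\overline L/\overline L^+$ at $\overline y$, and it is $\overline L/\overline L^\circ$ at the rank one generisation of $\overline y$. Let $f\in\overline L$ represent the germ of $s$ at $\overline y$. Its image in $\overline L/\overline L^\circ$ is Galois invariant. By \eqref{eq:Ax} and density, there is thus a function $a$ near $y$ with $|f-a(y)|\leq p^2$. Then $p^3(f-a(y))$ is topologically nilpotent, so it lies in $\overline L^+$. Hence $p^3(s-a)$ vanishes on an \'etale neighbourhood of $\overline y$, and therefore on the image of this neighbourhood, which is open.
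\end{proof}

\begin{Proposition}\label{p:local}
Let $Y$ be a smooth affinoid curve and let $\eta\in\Omega^1(Y)$. If $Y$ is covered by affinoid opens $V$ with $\eta|_V\in\Lambda(V)$, then $p^3\eta\in\Lambda(Y)$.
\end{Proposition}
\begin{proof}
The module $\Lambda(Y)$ is the kernel of $H^1(Y,\hO)\to H^1(Y,\mathcal Q)$. Let $\lambda$ be the projection from the pro-\'etale site to the analytic site. By assumption, the image of $\eta$ lies in the subgroup $H^1_\an(Y,\lambda_\ast\mathcal Q)\subseteq H^1(Y,\mathcal Q)$. We claim that this subgroup is killed by $p^3$.

By Lemma~\ref{l:Ax-sheaf}, the injection of analytic sheaves $\O/\O^+\to\lambda_\ast\mathcal Q$ has cokernel killed by $p^3$. It therefore suffices to see that $H^1_\an(Y,\O/\O^+)=0$. This group sits between $H^1_\an(Y,\O)$ and $H^2_\an(Y,\O^+)$. The first vanishes because $Y$ is affinoid. The second vanishes because the analytic site of a curve has cohomological dimension at most one \cite[Prop.~2.5.8]{dJvdP}.
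\end{proof}

\section{The ordinary locus and the cusps}\label{s:ordinary}

\subsection{Smooth models}
Let $\mathfrak X$ be the smooth formal model of $\X$ over $\O_C$ and let $\mathfrak X(0)$ be the complement of the supersingular points. This is affine, with generic fibre $\X(0)$. Away from the cusps, a $C$-point of the full tower is an elliptic curve $E$ with tame level structure and an isomorphism $\alpha\colon\Z_p^2\to T_pE$. We let $G$ act on the right by $\alpha\mapsto\alpha\circ g$, and hence on the left on functions.

For a primitive vector $\xi=(\xi_1,\xi_2)\in\Z_p^2$, the unipotent elements of $G$ that fix $\xi$ form the group
\[N_\xi=\{1+h\nu_\xi\mid h\in\Z_p\},\qquad \nu_\xi=\begin{pmatrix}-\xi_1\xi_2&\xi_1^2\\-\xi_2^2&\xi_1\xi_2\end{pmatrix}.\]

\begin{Lemma}\label{l:models}
Let $K\subseteq G$ be open.
\begin{enumerate}
\item The formal scheme $\mathfrak X(0)_K=\Spf\O^+(\X(0)_K)$ is smooth over $\O_C$. For open $K'\subseteq K$, the map $\X(0)_{K'}\to\X(0)_K$ has a retraction of norm $1$.
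\item Let $Z$ be a connected component of $\X(0)_K$. There is a primitive vector $\xi$ such that every non-cuspidal $C$-point of $Z$ has a lift $(E,\alpha)$ for which $\alpha(\xi)$ generates the Tate module of the canonical $p$-divisible subgroup.
\item The component $Z$ contains a cusp. The completion of $\mathfrak X(0)_K$ along any cusp of $Z$ is given by $\O_C[\![q^{1/w_Z}]\!]$, where $q$ is the parameter at the corresponding cusp of $\mathfrak X$ and
\[w_Z=[N_\xi:N_\xi\cap K].\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose $m$ with $\Gamma(p^m)\subseteq K'$ and let $L=\Q_p(\zeta_{Np^m})$. Over $L$, the curve of level $\Gamma(Np^m)$ is a disjoint union of curves with fixed Weil pairing. Their Katz--Mazur models over $\O_L$ are smooth away from the supersingular points, and the cusps are disjoint sections with completed rings $\O_L[\![q^{1/p^m}]\!]$ \cite[Thms.~13.7.6 and 10.9.1]{KM}. The quotient of a smooth affine curve over $\O_L$ by a finite group is again smooth \cite[Notes on Chapters 8 and 10]{KM}. Taking the quotients by $K$ and $K'$, extending scalars and completing, we obtain smooth affine formal models. Their special fibres are reduced, so their rings of functions are the unit balls. A finite surjection between smooth curves over $\O_L$ is faithfully flat, so the corresponding ring map splits as a map of modules. This proves (1).

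The position of the canonical subgroup of order $p^m$ defines a locally constant map from the complement of the cusps in $Z$ to $K\backslash\P^1(\Z/p^m\Z)=K\backslash\P^1(\Z_p)$. This complement is connected, which gives (2).

As $Z$ surjects onto a component of $\X(0)$, it contains a cusp. The canonical subgroup of the Tate curve is $\mu_{p^\infty}$. We can thus lift any cusp of $Z$ to a cusp of level $\Gamma(p^m)$ whose stabiliser is the image of $N_\xi$, acting on $q^{1/p^m}$ through all $p^m$-th roots of unity, see \cite[Thm.~1.1]{Heuer}. Taking invariants under $N_\xi\cap K$ gives (3).
\end{proof}

\begin{Lemma}\label{l:ord-stable}
The tower $(\X(0)_{\Gamma(p^n)})_n$ is stable.
\end{Lemma}
\begin{proof}
The space $\X(0)_{\Gamma(p)}$ is a disjoint union of $p+1$ parts, according to the position of the canonical subgroup, and $G$ permutes these transitively. The union of $p$ of them is the anticanonical locus, over which the completed algebra of the tower is perfectoid by \cite[\S III.2]{torsion}, see also \cite[\S2.2]{Heuer}. So the completed algebra of the whole tower is perfectoid, and in particular stably uniform. By Lemma~\ref{l:models}.(1), we can apply Prop.~\ref{p:descent}.(1) to the identity map.
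\end{proof}

\subsection{The affinoid $\U$ and $q$-expansions}\label{s:chart}
Let $\omega$ be the Hodge bundle. On the special fibre of the open modular curve, choose a section of $\omega$ and a function $T$ such that neither the section nor $T\,dT$ vanishes at a supersingular point. Each component contains a supersingular point, so they have only finitely many zeros. Let $P\in\F_p[j]$ be the product of the minimal polynomials of the $j$-invariants of these zeros. It has no supersingular root.

\begin{Definition}
Let $\mathfrak U\subseteq\mathfrak X$ be the complement of the cusps and of the zeros of $P(j)$, and let $\U$ be its generic fibre.
\end{Definition}

We have $\X=\X(0)\cup\U$. The formal scheme $\mathfrak U$ is small, so all $\U_K$ are toric. We fix a basis $\omega_0$ of $\omega$ on $\mathfrak U$, and we let $\kappa_0$ be the basis of $\Omega^1_{\mathfrak U}$ which corresponds to $\omega_0^2$ under the Kodaira--Spencer isomorphism. An isogeny of $p$-power degree over $\overline\F_p$ changes the $j$-invariant by a power of Frobenius. Since $P$ has coefficients in $\F_p$, it follows that $\U$ is stable under isogenies of $p$-power degree.

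Let $\O_C\lau{q}$ be the $p$-adic completion of $\O_C(\!(q)\!)$. As $P$ is monic, the Tate curve over this ring defines a point of $\mathfrak U$. At any cusp of $\X_K$, lying on the component $Z$ say, a differential $\eta\in\Omega^1(\U_K)$ therefore has a $q$-expansion in
\[\O_C\lau{q^{1/w_Z}}[\tfrac1p]\cdot\dlog q^{1/w_Z}.\]
We call $\eta$ \emph{$q$-integral} if at every cusp, all coefficients lie in $\O_C$.

\begin{Lemma}\label{l:q-integral}
Let $K\subseteq G$ be open and let $f\in\O(\U_K)$.
\begin{enumerate}
\item The differential $f\kappa_0$ is $q$-integral if and only if $|f|\leq w_Z$ on $Z\cap\U_K$ for every component $Z$ of $\X(0)_K$.
\item Every element of $p\Lambda(\U_K)$ is $q$-integral.
\item The supremum norm of $f$ is attained on $\X(0)_K\cap\U_K$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The affinoid $Z\cap\U_K$ is the generic fibre of an open $\mathfrak Z\subseteq\mathfrak X(0)_K$ whose special fibre is an integral curve. A non-zero function or differential on this curve remains non-zero on every non-empty open subset, and it has non-zero $q$-expansion at every cusp of $Z$. Consequently, a function or differential on $Z\cap\U_K$ is regular on $\mathfrak Z$ if and only if it is regular on some non-empty open of $\mathfrak Z$, if and only if its $q$-expansions are integral.

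The expansion of $\kappa_0$ is a unit times $\dlog q=w_Z\dlog q^{1/w_Z}$. As $w_Z$ is a power of $p$, its $p$-adic absolute value is $w_Z^{-1}$, and (1) follows. Part (2) follows by applying Lemma~\ref{l:smooth} to a small open of $\mathfrak Z$.

For (3), note that $\|f\|$ is determined by the supremum norms of the coefficients of the characteristic polynomial of $f$ over $\O(\U)$. These norms can be computed on the dense open $\mathfrak X(0)\cap\mathfrak U$ of $\mathfrak U$.
\end{proof}

\section{Hodge--Tate classes over the supersingular locus}\label{s:supersingular}
We now determine $\Lambda(\U_{K_n})$ up to a bounded power of $p$. In this section, inequalities between functions are understood on $C$-points. We write $a\ll b$ if $a\leq cb$ for a constant $c$ that depends only on $H$ and on the choices made in \S\ref{s:chart}. In particular, $c$ does not depend on $n$, on the point, or on any group element. We write $a\asymp b$ if $a\ll b\ll a$.

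\subsection{Cocycles for the Hodge--Tate extension}
Let $E$ be the universal elliptic curve over $\U$. On the pro-\'etale site of $\U$ we have the surjective Hodge--Tate map
\[\HT\colon T_pE\otimes\hO\to\omega\otimes\hO=\hO\cdot\omega_0.\]
By a \emph{splitting} we mean a local section $u$ of $T_pE\otimes\hO$ with $\HT(u)=\omega_0$. The Weil pairing $\langle-,u\rangle$ with any splitting identifies $\ker(\HT)$ with $\hO$, independently of $u$. Thus $T_pE\otimes\hO$ is an extension of $\hO$ by $\hO$, and it has a class
\[\kappa\in H^1(\U,\hO)=\Omega^1(\U).\]
By a theorem of Faltings \cite[Thm.~5]{Faltings}, see also \cite[Thm.~4.2.2]{Pan}, this class is given by the Kodaira--Spencer map. All we need is that $\kappa\in C^\times\kappa_0$.

Let $\U_\infty=\varprojlim\U_{\Gamma(p^n)}$, considered as a pro-\'etale $G$-torsor over $\U$. For an open $V\subseteq\U_K$ we write $V_\infty$ for its preimage. Every $K$-stable open of $\U_\infty$ is of this form.

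\begin{Lemma}\label{l:cocycle}
Let $V\subseteq\U_K$ be an affinoid open, let $t\in\O(V)$, and let $u$ be a splitting over $V_\infty$. If $|t\langle gu,u\rangle|\leq1$ for all $g\in K$, then $t\kappa\in\Lambda(V)$.
\end{Lemma}
\begin{proof}
Up to sign, $\kappa|_V$ is represented by the \v Cech cocycle $g\mapsto\langle gu-u,u\rangle=\langle gu,u\rangle$ on $V_\infty\times_VV_\infty=V_\infty\times K$. By assumption, its product with $t$ is a cocycle with values in $\hO^+$.
\end{proof}

For $v\in\O_C^2$, define a function on $\U_\infty$ by
\[e(v)=\HT(\alpha(v))/\omega_0.\]
This is linear in $v$ and satisfies $g\,e(v)=e(gv)$. We have $|e(v)|\leq1$, since the Hodge--Tate map of a curve with good reduction is defined integrally. Let $v_1,v_2$ be the standard basis and set $e_i=e(v_i)$. The functions $e_1,e_2$ have no common zero and $\U_\infty$ is quasi-compact. Hence there is an integer $b\geq 0$ such that
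\begin{equation}\label{eq:b}
|p^b|\leq\max(|e_1|,|e_2|)\leq1.
\end{equation}
On a $K$-stable open on which $e(v)$ has no zero, we have the splitting $u_v=\alpha(v)/e(v)$. For $g\in K$, it satisfies
\begin{equation}\label{eq:uv}
|\langle gu_v,u_v\rangle|=\frac{|\det(gv,v)|}{|e(gv)\,e(v)|}.
\end{equation}

The function $e_1$ vanishes on the canonical locus. The next lemma replaces it by units of finite level. It is here that we use the stability of $\U$ under isogenies.

\begin{Lemma}\label{l:units}
There are units $a_i\in\O(\U_{\Gamma_0(p^i)})^\times$ for $i\geq1$ such that on $\U_\infty$, uniformly in $i$,
\[|a_i|\asymp\max(|e_1|,|p^i|).\]
\end{Lemma}
\begin{proof}
Let $\varphi\colon E\to E'$ be the universal isogeny over $\U_{\Gamma_0(p^i)}$, whose kernel is generated by $\alpha(v_1)\bmod p^i$. The curve $E'$ with its induced tame level structure defines a map $\U_{\Gamma_0(p^i)}\to\U$. Let $\omega'_0$ be the pullback of $\omega_0$ along this map, and define $a_i$ by $\varphi^\ast\omega'_0=a_i\omega_0$. This is a unit because $\varphi$ is \'etale.

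Let $(E,\alpha)$ be a $C$-point of $\U_\infty$. The vectors $p^{-i}\varphi\alpha(v_1)$ and $\varphi\alpha(v_2)$ form a basis of $T_pE'$, and so define a second $C$-point of $\U_\infty$. Let $e'_1,e'_2$ be the values of $e_1,e_2$ there. Functoriality of the Hodge--Tate map gives $\HT(\varphi x)=(\varphi^\vee)^\ast\HT(x)$, and hence $\varphi^\ast\HT(\varphi x)=p^i\HT(x)$. This means that
\[a_ie'_1=e_1,\qquad a_ie'_2=p^ie_2.\]
Applying \eqref{eq:b} at both points, we find $|a_i|\asymp\max(|e_1|,|p^ie_2|)\asymp\max(|e_1|,|p^i|)$.
\end{proof}

\subsection{The case of standard subgroups}
\begin{Definition}
A closed subgroup $H\subseteq\SL_2(\Z_p)$ is \emph{standard} if it is of one of the following four types, for some $r\geq1$. In each case, we define a unit $t_n\in\O(\U_{K_n})^\times$ for $n\geq2$.
\[
\begin{array}{lll}
\text{(T)}&H\text{ is diagonalisable over }C,&t_n=p^{-n},\\[2pt]
\text{(N)}&H=\smat{1}{p^r\Z_p}{0}{1},&t_n=p^{-n}a_n,\\[2pt]
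\text{(B)}&H=\Gamma_0(p^\infty)\cap\Gamma(p^r)\cap\SL_2(\Z_p),\qquad&t_n=p^{-n}a_{\lfloor n/2\rfloor}^2,\\[2pt]
\text{(S)}&H=\Gamma(p^r)\cap\SL_2(\Z_p),&t_n=1.
\end{array}
\]
\end{Definition}

The next two propositions show that $t_n\kappa$ generates $\Lambda(\U_{K_n})$ up to a bounded factor.

\begin{Proposition}\label{p:lower}
Let $H$ be standard. There is $c$ such that $p^ct_n\kappa\in\Lambda(\U_{K_n})$ for all large $n$.
\end{Proposition}
\begin{proof}
In case (S), it suffices to choose $c$ with $p^c\kappa\in\Lambda(\U)$. In the other cases, by Lemma~\ref{l:cocycle} and Prop.~\ref{p:local}, it suffices to find locally on $\U_{K_n}$ a splitting $u$ such that
\begin{equation}\label{eq:goal}
|t_n\langle gu,u\rangle|\ll1\qquad\text{for all }g\in K_n.
\end{equation}

\emph{Case} (T). Let $v_+,v_-\in\O_C^2$ be linearly independent eigenvectors of $H$. By \eqref{eq:b}, there is $k$ such that the two opens $\{|e(v_\pm)|\geq|p^k|\}$ cover $\U_\infty$. For $g\in K_n$ we have $gv_\pm\in\O_C^\times v_\pm+p^n\O_C^2$. So both opens are $K_n$-stable for $n>k$. On them, \eqref{eq:uv} shows that $u=u_{v_\pm}$ satisfies $|\langle gu,u\rangle|\leq|p^{n-2k}|$. This gives \eqref{eq:goal}.

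In the two remaining cases we have $K_n\subseteq\Gamma_0(p^n)$, so $gv_1\in\Z_p^\times v_1+p^n\Z_pv_2$ for $g\in K_n$. For $b<i<n$, the opens $\{|e_1|\geq|p^i|\}$ and $\{|e_1|\leq|p^i|\}$ are therefore $K_n$-stable. On the first we have $|ge_1|=|e_1|$, and on the second we have $|e_2|\geq|p^b|$. Thus \eqref{eq:uv} gives
\begin{align}
|\langle gu_{v_1},u_{v_1}\rangle|&\leq|p^ne_1^{-2}|&&\text{where }|e_1|\geq|p^i|,\label{eq:far}\\
|\langle gu_{v_2},u_{v_2}\rangle|&\leq|p^{-2b}|&&\text{where }|e_1|\leq|p^i|.\label{eq:near}
\end{align}

\emph{Case} (B). Take $i=\lfloor n/2\rfloor$. By Lemma~\ref{l:units}, we have $|t_n|\asymp|p^{-n}e_1^2|$ on the first open and $|t_n|\asymp1$ on the second. So \eqref{eq:goal} follows from \eqref{eq:far} and \eqref{eq:near}.

\emph{Case} (N). For $g\in K_n$ we now have $gv_1\equiv v_1$ and $gv_2\in v_2+\Z_pv_1$ modulo $p^n$. Hence
\[|ge_2-e_2|\leq\max(|e_1|,|p^n|)\ll|a_n|.\]
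A fixed $p$-power multiple of $e_2/a_n$ therefore descends to a section of $\mathcal Q$ on $\U_{K_n}$. By Lemma~\ref{l:Ax-sheaf}, there is locally on $\U_{K_n}$ a function $\varepsilon$ of level $K_n$ such that
\[|e_2-\varepsilon|\leq c_1\max(|e_1|,|p^n|),\]
where $c_1\geq1$ is independent of $n$. Fix $k$ with $c_1|p^k|<|p^b|$, and let $n>k$.

Where $|e_1|\geq|p^k|$, we have $|t_n|\asymp|p^{-n}|$, and \eqref{eq:goal} follows from \eqref{eq:far}. Where $|e_1|\leq|p^{n-1}|$, we have $|t_n|\asymp1$, and it follows from \eqref{eq:near}. This leaves the open
\[|p^{n-1}|\leq|e_1|\leq|p^k|,\]
on which $|t_n|\asymp|p^{-n}e_1|$ and $|\varepsilon|=|e_2|\geq|p^b|$. Here we use the splitting
\[u=\frac{\varepsilon-e_2}{\varepsilon e_1}\,\alpha(v_1)+\frac1\varepsilon\,\alpha(v_2).\]
Both coefficients are $\ll1$, and the second is invariant under $K_n$. If we write $gu-u=x\alpha(v_1)+y\alpha(v_2)$, the above congruences for $gv_1$ and $gv_2$ thus show that $|y|\ll|p^n|$. Since $gu-u$ lies in the kernel of $\HT$, we have $x=-ye_2/e_1$, and so $|x|\ll|p^n/e_1|$. It follows that
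\[|\langle gu,u\rangle|=|\langle gu-u,u\rangle|\ll|p^n/e_1|,\]
which is \eqref{eq:goal}.
\end{proof}

\begin{Proposition}\label{p:upper}
Let $H$ be standard, let $n\geq2$ and let $f\in\O(\U_{K_n})$. If $ft_n\kappa$ is $q$-integral, then $\|f\|\ll1$.
\end{Proposition}
\begin{proof}
By parts (1) and (3) of Lemma~\ref{l:q-integral}, it suffices to prove that $w_Z\ll|t_n|$ on $Z\cap\U_{K_n}$ for every component $Z$ of $\X(0)_{K_n}$. Let $\xi$ be as in Lemma~\ref{l:models}, and lift a given point of $Z\cap\U_{K_n}$ as in part (2) of that lemma. The Hodge--Tate map vanishes on the Tate module of the canonical subgroup, so $\xi_1e_1+\xi_2e_2=0$ at the lifted point. By \eqref{eq:b}, this implies $|e_1|\asymp|\xi_2|$. Lemma~\ref{l:units} now gives the second column of the following table. The third column lists conditions on $h\in\Z_p$ under which $1+h\nu_\xi$ is congruent modulo $p^n$ to an element of $H$, as one reads off from the entries of $\nu_\xi$.
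\[
\begin{array}{c|c|c}
&|t_n|\asymp&1+h\nu_\xi\in K_n\text{ if}\\[2pt]\hline
\text{(T)}&p^n&p^n\mid h\\
\text{(N)}&\max(1,p^n|\xi_2|)&p^r\mid h\text{ and }p^n\mid h\xi_2\\
\text{(B)}&\max(1,p^n|\xi_2|^2)&p^r\mid h\text{ and }p^n\mid h\xi_2^2\\
\text{(S)}&1&p^r\mid h
\end{array}
\]
Since $w_Z$ is the smallest power $h$ of $p$ with $1+h\nu_\xi\in K_n$, we get $w_Z\ll|t_n|$ in each case.
\end{proof}

\subsection{The case of arbitrary closed subgroups}
\begin{Lemma}\label{l:reduction}
Let $H\subseteq G$ be closed. After replacing $H$ by a conjugate, there is a standard subgroup $H^0\subseteq H$ with the following property. For every $n$, setting $K_n^0=H^0\Gamma(p^n)$, there is an open and closed subspace $\U'_n\subseteq\U_{K_n^0}$ such that $\U'_n\to\U_{K_n}$ is finite \'etale of constant degree $d_n$ with $1\leq d_n\ll1$.
\end{Lemma}
\begin{proof}
A Lie subalgebra of $\mathfrak{sl}_2(\Q_p)$ is zero, or spanned by a semisimple or a nilpotent element, or a Borel subalgebra, or everything. As $G$ acts transitively on $\P^1(\Q_p)$, it follows that after conjugation, $H\cap\SL_2(\Z_p)$ contains a standard open subgroup $H^0$.

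For any open $K$, the Weil pairing defines a locally constant map $\U_K\to\Z_p^\times/\det K$. Choose representatives for $\Z_p^\times/\det K_n$ in $\Z_p^\times/\det K_n^0$, and let $\U'_n$ be their preimage. Then
\[d_n=\frac{[K_n:K_n^0]}{[\det K_n:\det K_n^0]}=\frac{\#(H\bmod p^n)}{\#(H^0\bmod p^n)\cdot\#(\det H\bmod p^n)}.\]
The image modulo $p^n$ of a closed matrix group of dimension $d$ has order $\asymp p^{nd}$, as one sees from the exponential map. Since $\dim H=\dim H^0+\dim\det H$, we get $d_n\ll1$.
\end{proof}

Conjugating $H$ changes the tower $(\U_{K_n})_n$ only by an isomorphism over $\U$. We may therefore assume in the following two proofs that $H$ is as in the lemma.

\begin{proof}[Proof of Prop.~\ref{p:q-exp}]
Part (1) is Lemma~\ref{l:q-integral}.(2). For standard $H$ and large $n$, part (2) follows from Props.~\ref{p:lower} and \ref{p:upper}, because $t_n\kappa$ is a basis of $\Omega^1(\U_{K_n})$.

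In general, choose $n_0$ such that part (2) holds for $H^0$ from level $n_0$ on, and set $m=\max(n,n_0)$. Then $\U'_m\to\U_{K_n}$ has constant degree $d\ll1$. The pullback of a $q$-integral differential $\eta$ to $\U_{K_m^0}$ is $q$-integral, so $p^c\eta\in\Lambda(\U'_m)$. Taking the trace, we get $p^{c+1}d\,\eta\in\Lambda(\U_{K_n})$ by Lemma~\ref{l:trace}.
\end{proof}

\begin{Proposition}\label{p:split}
Let $H\subseteq G$ be closed. There is $c$ such that for all $n\geq1$, every finite \'etale surjection $Y'\to\U_{K_n}$ has a retraction of norm at most $p^c$.
\end{Proposition}
\begin{proof}
Suppose first that $H$ is standard and that $n$ is large. Prop.~\ref{p:lower}, Lemma~\ref{l:q-integral}.(2) and Prop.~\ref{p:upper} give a constant $c'$ with
\[p^{c'}t_n\kappa\in\Lambda(\U_{K_n})\subseteq p^{-c'}\O^+(\U_{K_n})\,t_n\kappa,\]
so Prop.~\ref{p:retraction} applies.

In general, take $m=\max(n,n_0)$ with $n_0$ large enough for $H^0$, and let $d\ll 1$ be the degree of $\U'_m\to\U_{K_n}$. Then we use the composition
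\[\O(Y')\to\O(Y'\times_{\U_{K_n}}\U_{K_m^0})\to\O(\U_{K_m^0})\to\O(\U'_m)\xrightarrow{d^{-1}\tr}\O(\U_{K_n}),\]
in which the second map is the retraction from the standard case.
\end{proof}

\section{Passing to infinite level}\label{s:limit}

\subsection{Construction of $\X_H$}
\begin{Proposition}\label{p:stable}
Let $H\subseteq G$ be closed and let $V$ be $\X(0)$ or $\U$. Then the map of towers $(V_{\Gamma(p^n)})_n\to(V_{K_n})_n$ is boundedly split, and both towers are stable.
\end{Proposition}
\begin{proof}
The map is boundedly split by Lemma~\ref{l:models}.(1) and Prop.~\ref{p:split}. By Prop.~\ref{p:descent}.(1), it remains to see that the first tower is stable. For $\X(0)$ this is Lemma~\ref{l:ord-stable}. For $\U$, let $Y'_n$ be the finite \'etale cover of $\U_{\Gamma(p^n)}$ obtained by adjoining a $p^n$-th root of the coordinate $T$ on $\mathfrak U$. The completed algebra of $Y'_\bullet$ is perfectoid by almost purity \cite[Lemmas~4.5 and 4.6]{pHT}. The map $Y'_\bullet\to(\U_{\Gamma(p^n)})_n$ is boundedly split by Prop.~\ref{p:split} for the trivial group. So Prop.~\ref{p:descent}.(1) applies once more.
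\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:main}.(1)]
The groups $K_n$ are cofinal among the open subgroups containing $H$. For $V\in\{\X(0),\U\}$, Prop.~\ref{p:stable} thus gives a stably uniform affinoid $V_H\sim\varprojlim V_K$. By Lemma~\ref{l:uniform}, for every rational subset $W$ of any $V_{K_{n_0}}$ we have
\begin{equation}\label{eq:sections}
\O(W_H)=\big(\textstyle\varinjlim_n\O(W_{K_n})\big)^\wedge,
\end{equation}
where the completion is for the supremum norm. The right hand side does not depend on $V$. As the intersection $\X(0)\cap\U$ is covered by opens which are rational in both affinoids, $\X(0)_H$ and $\U_H$ glue to an adic space $\X_H\sim\varprojlim\X_K$.

For the universal property, we may work locally on $S$ and assume that $S\to\X$ factors through $V$. A compatible system of maps $\O(V_K)\to\O(S)$ sends the unit balls into the bounded subring $\O^+(S)$. It therefore extends uniquely to the completion $\O(V_H)$.
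\end{proof}

For $H=1$ we recover $\X_{\Gamma(p^\infty)}$, since by \cite[Thm.~III.1.2]{torsion} the sections of the latter are also given by \eqref{eq:sections} on a basis of opens.

\subsection{Invariant functions}
\begin{proof}[Proof of Thm.~\ref{t:AST}]
Both sides of the inequality are continuous in $f$. By \eqref{eq:sections} for the trivial group, we may therefore assume that $f\in\O(W_{\Gamma(p^m)})$ for some $m\geq n$. By Prop.~\ref{p:stable} and Prop.~\ref{p:descent}.(2), the map $W_{\Gamma(p^m)}\to W_{K_n}$ has a retraction whose norm is bounded independently of $m$ and $n$. Now apply Lemma~\ref{l:AST} to the group $K_n/\Gamma(p^m)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:main}.(2)]
The map $|\X_{\Gamma(p^\infty)}|\to|\X_{K_n}|$ is surjective and open, and its fibres are the $K_n$-orbits. By compactness, it follows that $\pi$ is surjective and that its fibres are the $H$-orbits. A quasi-compact open of $\X_{\Gamma(p^\infty)}$ is stable under some $\Gamma(p^n)$. Its image under $\pi$ is then the preimage of its image in $\X_{K_n}$, so $\pi$ is open. This shows that $|\X_H|=|\X_{\Gamma(p^\infty)}|/H$.

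It remains to prove that $\O(W_H)=\O(W_{\Gamma(p^\infty)})^H$ for $W$ as in Thm.~\ref{t:AST}. By \eqref{eq:sections}, the left hand side is a closed subspace of the right hand side. If $f$ is $H$-invariant, then
\[\sup_{g\in K_n}\|gf-f\|=\sup_{g\in\Gamma(p^n)}\|gf-f\|\to0\qquad\text{for }n\to\infty.\]
By Thm.~\ref{t:AST}, $f$ therefore lies in the closure of $\varinjlim\O(W_{K_n})$.
\end{proof}

The retractions that we have used are not compatible for varying $n$, so they do not give a retraction in the limit. We therefore do not know the answer to the following.

\begin{Question}
Is $\X_H$ always sousperfectoid?
\end{Question}

\subsection{Overconvergent neighbourhoods}
Finally, we show that the tower of level $\Gamma_0(p^\infty)$ is not stable over $\X(\epsilon)$. The reason is that the normalised traces are bounded there, as they are in the anticanonical tower \cite[\S III.2.4]{torsion}, whereas they are unbounded over the ordinary locus.

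\begin{proof}[Proof of Prop.~\ref{p:example}]
The completion is uniform because the supremum norm is power-multiplicative. Let $Y=\X(\epsilon)$ and $Y_n=Y_{\Gamma_0(p^n)}$. Since $Y_{n+1}\to Y_n$ has degree $p$ for $n\geq1$, the maps $p^{-n}\tr_{Y_n/Y}$ are compatible. They define an $\O(Y)$-linear map
\[\tau\colon\varinjlim\O(Y_n)\to\O(Y).\]

We claim that $\tau$ is bounded. The affinoid $Y$ is obtained from $\X$ by removing an open disc from each supersingular residue disc. Its supremum norm is therefore attained on $B=\{|\Ha|=|p|^\epsilon\}\subseteq\U$, which is a finite disjoint union of copies of $\Spa(C\langle T^{\pm1}\rangle)$. For an elliptic curve with supersingular reduction, the Hodge--Tate map is injective on $T_pE$, see \cite[\S III.3]{torsion}. Thus $e_1$ has no zero on $B_\infty$, and $|e_1|$ is bounded below there by quasi-compactness. Let $B_n=B_{\Gamma_0(p^n)}$. By \eqref{eq:uv} for $v=v_1$ and Lemma~\ref{l:cocycle}, there is $c$ such that $p^{c-n}\kappa\in\Lambda(B_n)$ for all $n$. For $f\in\O^+(Y_n)$, Lemma~\ref{l:trace} now gives
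\[p^c\tau(f)\kappa=\tr(p^{c-n}f\kappa)\in p^{-1}\Lambda(B).\]
The right hand side is bounded by Lemma~\ref{l:smooth}, and $\kappa$ is a basis of $\Omega^1(B)$. This proves the claim.

Let $W\subseteq Y$ be a non-empty rational subset which lies in $\X(0)$ and contains no cusp. Then $\tau$ extends to an $\O(W)$-linear map $\varinjlim\O(W_n)\to\O(W)$, and the claim shows that this map is bounded on the ring $\bigcup_mS_m$ of Lemma~\ref{l:uniform}. On the other hand, the canonical subgroup defines a section of the finite \'etale map $W_n\to W$. The corresponding idempotent in $\O^+(W_n)$ is sent by $\tau$ to $p^{-n}$. So there is no $a$ such that $p^a\O^+(W_n)\subseteq\bigcup_mS_m$ for all $n$. By Lemma~\ref{l:uniform}, the rational localisation at $W$ is not uniform.
\end{proof}

\begin{thebibliography}{CGH+20}

\bibitem[Ax70]{Ax} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

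\bibitem[BCH25]{BCH} R.~Bellovin, H.~Cai and S.~Howe, \emph{Characterizing perfectoid covers of abelian varieties}, preprint, 2025.

\bibitem[BV18]{BV} K.~Buzzard and A.~Verberkmoes, \emph{Stably uniform affinoids are sheafy}, J. Reine Angew. Math. \textbf{740} (2018), 25--39.

\bibitem[CGH+20]{CGH} A.~Caraiani, D.~Gulotta, C.-Y.~Hsu, C.~Johansson, L.~Mocz, E.~Reinecke and S.-C.~Shih, \emph{Shimura varieties at level $\Gamma_1(p^\infty)$ and Galois representations}, Compos. Math. \textbf{156} (2020), 1152--1230.

\bibitem[CHJ17]{CHJ} P.~Chojecki, D.~Hansen and C.~Johansson, \emph{Overconvergent modular forms and perfectoid Shimura curves}, Doc. Math. \textbf{22} (2017), 191--262.

\bibitem[dJvdP96]{dJvdP} A.~J.~de Jong and M.~van der Put, \emph{\'Etale cohomology of rigid analytic spaces}, Doc. Math. \textbf{1} (1996), 1--56.

\bibitem[Fal87]{Faltings} G.~Faltings, \emph{Hodge--Tate structures and modular forms}, Math. Ann. \textbf{278} (1987), 133--149.

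\bibitem[HK]{HK} D.~Hansen and K.~S.~Kedlaya, \emph{Sheafiness criteria for Huber rings}, preprint.

\bibitem[Heu22]{Heuer} B.~Heuer, \emph{Cusps and $q$-expansion principles for modular curves at infinite level}, Doc. Math. \textbf{27} (2022).

\bibitem[Hub93]{Huber} R.~Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.

\bibitem[KM85]{KM} N.~M.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

\bibitem[Lud17]{Ludwig} J.~Ludwig, \emph{A quotient of the Lubin--Tate tower}, Forum Math. Sigma \textbf{5} (2017), e17.

\bibitem[Lur20]{Lurie} J.~Lurie, \emph{Full level structures on elliptic curves}, in: $p$-adic Hodge theory, Simons Symposia, Springer, 2020.

\bibitem[Mih16]{Mihara} T.~Mihara, \emph{On Tate's acyclicity and uniformity of Berkovich spectra and adic spectra}, Israel J. Math. \textbf{216} (2016), 61--105.

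\bibitem[Pan22]{Pan} L.~Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi \textbf{10} (2022), e7.

\bibitem[RC20]{RC} J.~E.~Rodr\'iguez Camargo, \emph{An integral model of the perfectoid modular curve}, arXiv:2010.03463.

\bibitem[Sch13a]{pHT} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013), e1; corrigendum, ibid. \textbf{4} (2016), e6.

\bibitem[Sch13b]{survey} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, International Press, 2013, 193--227.

\bibitem[Sch15]{torsion} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015), 945--1066.

\bibitem[SW13]{SW} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013), 145--237.

\bibitem[SW20]{Berkeley} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton University Press, 2020.

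\end{thebibliography}
\end{document}
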